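\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Maximum likelihood for noisy chaos]{Estimating parameters of chaos from noisy observations: asymptotic normality and Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

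\begin{document}

\begin{abstract}
The parameters of a deterministic chaotic system are often estimated from one long and noisy time series. For hyperbolic attractors, the maximum likelihood estimator is known to be consistent, but its rate of convergence and its limit law were left open.

We prove that the model is locally asymptotically normal. When the parameter is identifiable and the Fisher information is invertible, the estimator is asymptotically normal at rate $\sqrt n$ and efficient, and the Bayesian posterior is asymptotically Gaussian. The noise need not be small or bounded, and the state may be observed only in part.

We split the derivative of the likelihood into a shadowing contribution and an unstable contribution, as Ni does for the linear response. For Gaussian noise and observable systems, this gives the Fisher information at small noise up to an exponentially small error, and an exact criterion for its invertibility. At large noise, the leading coefficient of the information is the square of the linear response.
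\end{abstract}

\maketitle

\section{Introduction}

A chaotic model is usually fitted to data by choosing its parameters to explain one long time series. The states $u_{k+1}=f_\gamma(u_k)$ evolve without randomness, but the measurements are noisy. A typical form is $Y_k=\Phi(u_k)+\sigma\eps_k$, where $\Phi$ is an observation function and the $\eps_k$ are independent standard Gaussians. One wants to know how accurately $\gamma$ can be found from $Y_1,\dots,Y_n$, and which estimator attains that accuracy.

Sensitive dependence makes the likelihood of a single trajectory extremely irregular \cite{Berliner}. Moreover, under Gaussian noise the trajectory itself cannot in general be recovered, however long the record is \cite{Lalley}. It is therefore natural to average the initial condition over the SRB measure, and to maximize the resulting likelihood in $\gamma$. McGoff, Mukherjee, Nobel and Pillai proved that this estimator is consistent for a class of systems that includes Axiom A attractors \cite{MMNP}. They left rates of convergence and central limit theorems as open questions; see also the survey \cite{MMP}. Consistency of posteriors was proved later \cite{MMN}. To our knowledge, the question of the limit law has remained open.

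Limit laws are known in two neighboring settings. One is that of Gibbs processes whose symbols are observed without noise \cite{Ji}. The other is that of hidden Markov models whose chain is finite, or has a transition density bounded from below \cite{BRR,DMR}. Neither covers our problem, where the transition kernel is a Dirac mass and the SRB measures of different parameters are typically mutually singular. A Markov partition does not reduce the problem to a finite chain either. The symbols have infinite memory, and each observation depends on all of them.

Our starting point is the error analysis of shadowing methods by Ni \cite{Ni}, which builds on Ruelle's proof of linear response \cite{Ruelle97}. There, the derivative of an SRB average is split in two. The shadowing contribution comes from moving each trajectory along its shadowing direction $v$. The unstable contribution comes from changing the probabilities of the trajectories, and Ni shows that it is the systematic error of shadowing methods. We apply this splitting to the likelihood. Once trajectories are labeled by their shadowing partners, the parameter no longer acts through exponentially growing tangent solutions. It only moves each observation by a bounded amount, and changes a Gibbs potential.

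The first part of this paper answers the question of \cite{MMNP} for smooth families of hyperbolic attractors. We show that the log-likelihood, together with three derivatives in $\gamma$, differs from a Birkhoff sum by a bounded remainder (theorem~\ref{t:birkhoff}). This gives local asymptotic normality (theorem~\ref{t:lan}). It also gives the almost sure rate, the limit law and the efficiency of the estimator, and a Bernstein--von Mises theorem (theorem~\ref{t:mle}).

The second part determines the Fisher information $I$ for Gaussian noise. Take a scalar parameter for simplicity. We prove in theorem~\ref{t:noise} that
\[
 I=\frac{\rho(|\Phi_uv|^2)}{\sigma^2}+V+O(e^{-c/\sigma^2})\quad(\sigma\to0),
 \qquad
 I=\frac{|\delta\rho(\Phi)|^2}{\sigma^2}+O(\sigma^{-3})\quad(\sigma\to\infty).
\]
Here $\rho$ is the SRB measure, $V$ is the asymptotic variance of the function that generates the unstable contribution, and $\delta\rho(\Phi)$ is the linear response. The first formula requires that noiseless observations determine the state. Under the same condition, theorem~\ref{t:positive} says exactly when $I$ vanishes, at any noise level.

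Several tools are borrowed. Conditioning on an infinite past is the method used for hidden Markov models \cite{BRR,DMR}. A stretched exponential loss of memory, obtained by truncating the range of a potential, appears in work on factors of Gibbs measures \cite{CU}. The identity for the missing information is classical \cite{Louis}, and recovering a state from a window of data by expansiveness goes back to Lalley \cite{Lalley}.

We first recall the dynamical facts that we need and define the statistical model. Next we prove the approximation by a Birkhoff sum, and deduce the limit theorems from it. The last part computes the Fisher information and works out an example.

\section{Preparations}

\subsection{Hyperbolic dynamical systems}\label{s:hyp}

The parameter $\gamma$ ranges over a compact set $\Gamma\subset\R^d$, and $\Gamma'$ is an open neighborhood of $\Gamma$. The phase space is a smooth Riemannian manifold, which we embed in a Euclidean space when we differentiate maps into it.

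\begin{assumption}\label{a:dyn}
There is an open set $\cU$ with compact closure such that $(\gamma,u)\mapsto f_\gamma(u)$ is $C^\infty$ for $\gamma\in\Gamma'$ and $u$ near $\overline\cU$. Each $f_\gamma$ is a diffeomorphism onto its image, and $f_\gamma(\overline\cU)\subset\cU$. The attractor $\cT_\gamma:=\bigcap_{n\ge0}f_\gamma^n(\cU)$ is uniformly hyperbolic and topologically mixing, with a nontrivial unstable subspace.
\end{assumption}

Let $\rho_\gamma$ be the SRB measure. It is mixing, and its support is $\cT_\gamma$. Let $J_\gamma$ be the Jacobian of $f_\gamma$ on the unstable subspace.

Fix a base parameter, and omit the subscript for objects at that parameter. On a small closed ball $B$ centered there, we have the following standard facts.

\begin{itemize}
\item[(H1)] There are homeomorphisms $j_\gamma:\cT\to\cT_\gamma$, equal to the identity at the center of $B$, with $f_\gamma\circ j_\gamma=j_\gamma\circ f$. For a small enough H\"older exponent, $\gamma\mapsto j_\gamma$ and $\gamma\mapsto\log J_\gamma\circ j_\gamma$ are $C^4$ maps from $B$ to the H\"older functions on $\cT$ \cite{Contreras,Ruelle97}.

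\item[(H2)] There are a mixing two-sided subshift of finite type $(\Sigma,S)$ and a H\"older surjection $\pi:\Sigma\to\cT$ with $\pi\circ S=f\circ\pi$. Put
\[
 x_\gamma:=j_\gamma\circ\pi,\qquad \phi_\gamma:=-\log J_\gamma\circ x_\gamma .
\]
Then $\phi_\gamma$ has zero pressure, and $x_\gamma$ maps its Gibbs measure $\mu_\gamma$ to $\rho_\gamma$ \cite[chapters 3 and 4]{Bowen}.

\item[(H3)] There are $C>0$ and $\theta<1$ such that
\[
 |\mu(A\cap A')-\mu(A)\mu(A')|\le C\theta^t\mu(A)\mu(A')
\]
whenever $A$ depends on the coordinates $\le i$ and $A'$ on the coordinates $\ge i+t$, with $t\ge1$ \cite[chapter 1]{Bowen}.
\end{itemize}

For a function $\psi$ on $\Sigma$ and $\beta\in(0,1)$, let $|\psi|_\beta$ be the least $w$ such that, for all $n\ge0$,
\[
 |\psi(\omega)-\psi(\omega')|\le w\beta^n\quad\text{whenever }\omega_i=\omega'_i\text{ for }|i|<n .
\]
In particular, $|\psi|_\beta$ bounds the oscillation $\osc\psi$. We fix $\beta$ so that $x_\gamma$, $\phi_\gamma$, and their first four derivatives in $\gamma$ have bounded seminorms on $B$. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line.

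\subsection{Shadowing and unstable contributions}

Fix a direction $a\in\R^d$. Let $\delta:=a\cdot\nabla$ be the derivative in $\gamma$ along $a$ at the base parameter. By (H1), the two functions
\[
 v:=\delta j_\gamma,\qquad s:=-\delta(\log J_\gamma\circ j_\gamma)
\]
are H\"older continuous on $\cT$. Differentiating the conjugacy equation gives
\begin{equation}\label{e:tangent}
 v\circ f=Df\,v+\delta f .
\end{equation}
Thus $v$ is the shadowing direction, the unique bounded solution of the inhomogeneous tangent equation.

We regard functions on $\cT$ also as functions on $\Sigma$, through $\pi$. The pressure of $\phi_\gamma$ vanishes identically, so $\rho(s)=0$. The formula for the second derivative of the pressure \cite{Ruelle78,Ruelle97} gives, for each H\"older function $F$ on $\Sigma$,
\begin{equation}\label{e:gibbsder}
 \delta\mu_\gamma(F)=\sum_{k\in\Z}\mu(F\cdot s\circ S^k).
\end{equation}
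For a smooth function $\Phi$ with derivative $\Phi_u$, the product rule applied to $\mu_\gamma(\Phi\circ x_\gamma)$ yields
\begin{equation}\label{e:response}
 \delta\rho(\Phi)=\rho(\Phi_uv)+\sum_{k\in\Z}\rho(\Phi\cdot s\circ f^k).
\end{equation}
The two terms are the shadowing and unstable contributions of \cite{Ni}, where the second is written using the unstable divergence of the perturbation. We shall need the asymptotic variance
\[
 V:=\sum_{k\in\Z}\rho(s\cdot s\circ f^k).
\]

\subsection{Noisy observations}

Under $\Pro_\gamma$, the state $u_0$ has law $\rho_\gamma$, and $u_k=f_\gamma^k(u_0)$ for $k\in\Z$. Given the trajectory, the observations $Y_k$ are independent. Each has a density $q_\gamma(y|u_k)>0$ with respect to a fixed $\sigma$-finite measure $\lambda$ on $\R^D$.

\begin{assumption}\label{a:noise}
There are a measurable function $W\ge1$ and a number $\kappa\ge1$ with the following properties, for $\gamma\in\Gamma'$ and $u\in\cU$.
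\begin{enumerate}
\item The function $\log q_\gamma(y|u)$ is $C^4$ in $(\gamma,u)$. It and its derivatives of order at most four are bounded by $W(y)^\kappa$.
\item The function $\log q_\gamma(y|\cdot)$ is Lipschitz with constant $W(y)$.
\item For each $t>0$, $\ \sup_{\gamma,u}\int e^{tW(y)}q_\gamma(y|u)\,d\lambda(y)<\infty$.
\end{enumerate}
\end{assumption}

\begin{remark*}
For Gaussian noise around a smooth $\Phi(u)$, take $W=C(1+|y|)$ and $\kappa=2$. The function $\Phi$ and the covariance may depend smoothly on $\gamma$. The same choice works for Poisson counts with a smooth positive intensity. For Student noise, take $W=C(1+\log(1+|y|))^{1/2}$.
\end{remark*}

The density of $(Y_1,\dots,Y_n)$ is
\begin{equation}\label{e:lik}
 p_\gamma(y_1,\dots,y_n)
 =\int\prod_{k=1}^nq_\gamma(y_k|f_\gamma^ku)\,d\rho_\gamma(u)
 =\int\prod_{k=1}^nq_\gamma(y_k|x_\gamma S^k\omega)\,d\mu_\gamma(\omega).
\end{equation}
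The second expression holds for $\gamma\in B$. In it the parameter enters only through $q_\gamma$, the shadowing trajectory $x_\gamma$, and the measure $\mu_\gamma$, while the map $S$ is fixed.

The log-likelihood is $L_n(\gamma):=\log p_\gamma(Y_1,\dots,Y_n)$. The estimator $\hat\gamma_n$ is any measurable maximizer of $L_n$ over $\Gamma$. We write $\gamma_0$ for the true parameter, and $\Pro,\E$ for its probability and expectation. Correlations of events that involve finitely many observations reduce to correlations of bounded functions of $u_0$. Hence the process $Y$ is stationary and mixing under each $\Pro_\gamma$.

\section{Approximating the log-likelihood by a Birkhoff sum}

We show that the conditional density of an observation depends very little on the remote past. The estimate is first proved without derivatives, and then extended to derivatives by interpolation.

\subsection{Gibbs kernels forget their boundary}

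Let $\psi=(\psi_k)_{k\in\Z}$ be functions on $\Sigma$ with $\sup_k|\psi_k|_\beta<\infty$. For $N\ge0$ and $\eta\in\Sigma$, consider the finite set of $\omega\in\Sigma$ that agree with $\eta$ outside $[-N,N]$. Let $Q_N^\psi(\cdot|\eta)$ be the probability on this set with weights proportional to $e^{H(\omega)}$, where
\begin{equation}\label{e:energy}
 H(\omega):=\sum_{k\in\Z}\big(\psi_k(S^k\omega)-\psi_k(S^k\eta)\big).
\end{equation}
The series converges geometrically. We write $Q_N^\psi(F|\eta)$ for the average of $F$, and $Q_N^\psi F$ for this average as a function of $\eta$.

Conditioning on the coordinates outside $[-n,n]$ shows that
\begin{equation}\label{e:tower}
 Q_N^\psi Q_n^\psi F=Q_N^\psi F\qquad(n\le N).
\end{equation}
When every $\psi_k$ equals $\phi_\gamma$, uniqueness of the Gibbs state \cite[chapters 1, 4 and 5]{Ruelle78} gives
\begin{equation}\label{e:thermo}
 \lim_{N\to\infty}Q_N^{\phi_\gamma}(F|\eta)=\mu_\gamma(F)
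\end{equation}
for every $\eta$ and every continuous $F$.

\begin{lemma}[loss of memory]\label{l:forget}
There are $C,c>0$, depending only on $\Sigma$ and $\beta$, with the following property. Let $w\ge1$ and $F>0$. Suppose that $|\log F|_\beta$, all $|\psi_k|_\beta$, and all $|\psi'_k|_\beta$ are at most $w$, and that $\psi_k=\psi'_k$ for $|k|\le N$. Then for all $N_1,N_2\ge N$ and $\eta,\eta'\in\Sigma$,
\[
 \big|\log Q_{N_1}^\psi(F|\eta)-\log Q_{N_2}^{\psi'}(F|\eta')\big|
 \le\exp\big(Cw-ce^{-Cw}\sqrt N\big).
\]
\end{lemma}

\begin{remark*}
The dependence on $w$ matters, because $w$ will be a maximum over unbounded observations.
\end{remark*}

\begin{proof}
Normalize $F$ so that $e^{-w}\le F\le1$. Since $\Sigma$ is mixing, there is $n_0$ such that any two symbols can be joined through $n_0$ intermediate symbols.

\emph{Step 1: different boundaries give overlapping laws.} Let $[z]$ be the cylinder of an admissible word $z$ on $[-n,n]$. We claim that, for all $\eta,\eta'$,
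\begin{equation}\label{e:overlap}
 Q_{n+n_0}^\psi([z]\,|\eta)\ge e^{-Cw}Q_{n+n_0}^\psi([z]\,|\eta').
\end{equation}
Take a second word $\tilde z$. Let $\omega\in[z]$ and $\tilde\omega\in[\tilde z]$ agree with $\eta$ outside $[-n-n_0,n+n_0]$. Let $\omega'\in[z]$ and $\tilde\omega'\in[\tilde z]$ agree with $\eta'$ there. Consider
\[
 \sum_{k\in\Z}\big(\psi_k(S^k\omega)-\psi_k(S^k\tilde\omega)-\psi_k(S^k\omega')+\psi_k(S^k\tilde\omega')\big).
\]
For $|k|\le n$, pair $\omega$ with $\omega'$ and $\tilde\omega$ with $\tilde\omega'$; the term is at most $2w\beta^{n-|k|}$ in size. For $|k|>n$, pair $\omega$ with $\tilde\omega$ and $\omega'$ with $\tilde\omega'$; the term is at most $2w\beta^{|k|-n-n_0}$. So the sum is at most $Cw$ in size.

For each boundary, every word has at least one and at most $C$ extensions of this kind. Hence the ratio of the probabilities of $[\tilde z]$ and $[z]$ changes by a factor at most $e^{Cw}$ when $\eta$ is replaced by $\eta'$. Summing over $\tilde z$ proves \eqref{e:overlap}.

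\emph{Step 2: remote changes have little effect.} Let $b\ge1$. Suppose that $\eta,\eta'$ agree on $[-n-b,n+b]$, and that $\psi_k=\psi'_k$ for $|k|\le n+b$. We claim that
\begin{equation}\label{e:local}
 |Q_n^\psi(F|\eta)-Q_n^{\psi'}(F|\eta')|\le Cw\beta^{b/2}.
\end{equation}
The same words on $[-n,n]$ are admissible for both boundaries. Compare the two energies \eqref{e:energy} of one such word. For $|k|\le n+b/2$, their $k$th terms differ by at most $2w\beta^{n+b-|k|}$. For $|k|>n+b/2$, each of the two terms is at most $w\beta^{|k|-n}$ in size.

So the energies differ by at most $Cw\beta^{b/2}$, and the same is true of the two values of $\log F$. The logarithms of the two averages therefore differ by at most $Cw\beta^{b/2}$. Both averages are at most $1$, so \eqref{e:local} follows.

\emph{Step 3: iteration.} Put $F_n:=Q_n^\psi F$. By \eqref{e:local} with $\psi'=\psi$, the function $F_n$ is within $Cw\beta^{b/2}$ of a function $G$ of the coordinates in $[-n-b,n+b]$. We obtain $G$ by evaluating $F_n$ at one point of each cylinder, so $\osc G\le\osc F_n$.

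If two probabilities satisfy $\nu\ge\alpha\nu'$, then $|\nu(G)-\nu'(G)|\le(1-\alpha)\osc G$. Thus \eqref{e:tower} and \eqref{e:overlap} give
\[
 \osc F_{n+b+n_0}\le(1-e^{-Cw})\osc F_n+Cw\beta^{b/2}.
\]
Take $b=\lfloor\sqrt N/2\rfloor$. We may assume $b\ge\max(n_0,1)$. Otherwise $N$ is bounded, and the lemma follows from the trivial bound $w$ by increasing $C$. Iterating $b$ times from $n=0$, we reach $n=b(b+n_0)$, for which $n+b\le N$ and
\[
 \osc F_n\le\exp(-be^{-Cw})+Cwe^{Cw}\beta^{b/2}.
\]

By \eqref{e:tower}, $Q_{N_1}^\psi(F|\eta)$ is an average of $F_n$. Likewise, $Q_{N_2}^{\psi'}(F|\eta')$ is an average of $Q_n^{\psi'}F$, which is within $Cw\beta^{b/2}$ of $F_n$ by \eqref{e:local}. So the two numbers differ by at most $\osc F_n+Cw\beta^{b/2}$. Both are at least $e^{-w}$, so passing to logarithms costs a factor $e^w$. Adjusting the constants finishes the proof.
\end{proof}

\subsection{Derivatives of the likelihood forget the past}

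Cover $\Gamma$ by the interiors of finitely many balls $B\subset\Gamma'$ as in section~\ref{s:hyp}. For a function of $\gamma$, let $\|\cdot\|$ be the largest of its $C^3$ norms on these balls. For $m\ge0$, define the conditional log-density
\[
 \ell_m(\gamma):=\log\frac{p_\gamma(Y_{-m},\dots,Y_0)}{p_\gamma(Y_{-m},\dots,Y_{-1})},
\]
where the denominator is $1$ if $m=0$. A superscript $(k)$ means that each $Y_i$ is replaced by $Y_{i+k}$. Then $L_n=\sum_{k=1}^n\ell_{k-1}^{(k)}$.

\begin{theorem}[approximation by a Birkhoff sum]\label{t:birkhoff}
Under assumptions~\ref{a:dyn} and~\ref{a:noise}, the likelihood is $C^3$ in $\gamma$. There is a random $C^3$ function $\ell(\gamma)$, determined by $(Y_k)_{k\le0}$, such that for all $r,t\ge1$,
\begin{equation}\label{e:conv}
 \E\|\ell\|^r\le C_r,\qquad \E\|\ell_m-\ell\|^r\le C_{r,t}(m+1)^{-t}.
\end{equation}
Consequently,
\begin{equation}\label{e:birkhoff}
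 L_n=\sum_{k=1}^n\ell^{(k)}+R_n,\qquad \E\sup_n\|R_n\|^r\le C_r .
\end{equation}
The constants do not depend on the true parameter $\gamma_0\in\Gamma'$.
\end{theorem}

\begin{remark*}
(1) The idea is to approximate $\ell_m$ by finite sums. Successive approximations are very close by lemma~\ref{l:forget}, while their derivatives grow only polynomially. Their derivatives must then be very close too.
(2) Only the last expression in \eqref{e:lik} is used. So the theorem also holds when $\rho_\gamma$ is replaced by the equilibrium states of any $C^4$ family of H\"older potentials on $\Sigma$.
\end{remark*}

\begin{proof}
Fix one ball $B$ and one sequence $\eta\in\Sigma$. For $\gamma\in B$, put
\[
 F:=q_\gamma(Y_0|x_\gamma(\cdot)),\qquad
 \psi_k^m:=\begin{cases}\phi_\gamma+\log q_\gamma(Y_k|x_\gamma(\cdot)),&-m\le k\le-1,\\ \phi_\gamma,&\text{otherwise.}\end{cases}
\]
For $N\ge m$, define $\ell_{m,N}(\gamma):=\log Q_N^{\psi^m}(F|\eta)$. Its exponential is the ratio of the $Q_N^{\phi_\gamma}(\cdot|\eta)$-averages of
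\[
 \prod_{k=-m}^0q_\gamma(Y_k|x_\gamma S^k\cdot)\qquad\text{and}\qquad\prod_{k=-m}^{-1}q_\gamma(Y_k|x_\gamma S^k\cdot).
\]
By \eqref{e:thermo} and \eqref{e:lik}, $\ell_{m,N}(\gamma)\to\ell_m(\gamma)$ as $N\to\infty$.

Let $\Delta_N$ stand for any of the differences
\[
 \ell_{m,N+1}-\ell_{m,N}\quad(m\le N),\qquad\text{or}\qquad\ell_{N+1,N+1}-\ell_{N,N}.
\]
Put $w_N:=C\max_{-N-1\le k\le0}W(Y_k)$. For a suitable $C$, this bounds all the seminorms in lemma~\ref{l:forget}, uniformly on $B$. In each difference, the two families of potentials agree for $|k|\le N$. Also $|\ell_{m,N}|\le W(Y_0)^\kappa$. Hence
\begin{equation}\label{e:c0}
 \|\Delta_N\|_{C^0(B)}\le\min\Big\{2W(Y_0)^\kappa,\ \exp\big(Cw_N-ce^{-Cw_N}\sqrt N\big)\Big\}.
\end{equation}

All exponential moments of $W(Y_k)$ are bounded, uniformly in $\gamma_0$. By Markov's inequality and a union bound, the probability that $Cw_N>\frac14\log N$ decays faster than any power of $N$. Outside this event, the second bound in \eqref{e:c0} is at most $N^{1/4}\exp(-cN^{1/4})$. On the event, use the first bound and the Cauchy--Schwarz inequality. It follows that every moment of $\|\Delta_N\|_{C^0(B)}$ decays faster than any power of $N$.

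Next we bound derivatives. We have
\[
 \ell_{m,N}=\log\sum_\omega e^{H(\omega)+\log F(\omega)}-\log\sum_\omega e^{H(\omega)},
\]
where the finite set of $\omega$ does not depend on $\gamma$. By (H1) and assumption~\ref{a:noise}, the $C^4(B)$ norm of each exponent is at most $C(N+1)w_N^\kappa$. Indeed, $H$ has $2N+1$ terms with $|k|\le N$, and its other terms, with their derivatives, decay geometrically.

A derivative of $\log\sum e^H$ of order $1\le i\le4$ is a fixed linear combination of products of averages. In each product, $H$ appears at most $i$ times, always differentiated. The same holds with $H+\log F$ in place of $H$. Therefore
\begin{equation}\label{e:c4}
 \|\ell_{m,N}\|_{C^4(B)}\le C(N+1)^4w_N^{4\kappa}.
\end{equation}
Every moment of the right side grows at most polynomially in $N$.

Now use the interpolation inequality
\[
 \|\Delta_N\|_{C^3(B)}\le C\|\Delta_N\|_{C^0(B)}^{1/4}\|\Delta_N\|_{C^4(B)}^{3/4}
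\]
and Cauchy--Schwarz. We find that every moment of $\|\Delta_N\|_{C^3(B)}$ decays faster than any power of $N$, uniformly in $m\le N$.

So the telescoping series
\[
 \ell_m=\ell_{m,m}+\sum_{N\ge m}(\ell_{m,N+1}-\ell_{m,N}),\qquad
 \ell:=\ell_{m,m}+\sum_{N\ge m}(\ell_{N+1,N+1}-\ell_{N,N})
\]
converge in $C^3(B)$, almost surely and in every $L^r$, and \eqref{e:conv} holds on $B$. The first series involves only $Y_{-m},\dots,Y_0$, so in it $w_N$ can be replaced by a number independent of $N$. It thus converges in $C^3(B)$ for all values of the data, which proves that the likelihood is $C^3$.

Since $\ell=\lim\ell_m$, the definitions on different balls agree. Finally,
\[
 \sup_n\|R_n\|\le\sum_{k\ge1}\|\ell_{k-1}^{(k)}-\ell^{(k)}\|,
\]
and \eqref{e:birkhoff} follows from stationarity and \eqref{e:conv}.
\end{proof}

\section{Convergence of the maximum likelihood estimator}

Throughout this section, assumptions~\ref{a:dyn} and~\ref{a:noise} hold and $\gamma_0\in\Gamma$. Derivatives are evaluated at $\gamma_0$ unless an argument is shown.

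\subsection{Local asymptotic normality}

Define the Fisher information per observation, and the limiting log-likelihood, by
\[
 I:=\E[\nabla\ell\,\nabla\ell^T],\qquad\Lambda(\gamma):=\E\,\ell(\gamma).
\]
The spaces $C^3(B)$ are separable. By \eqref{e:birkhoff} and the ergodic theorem for Banach-valued functions,
\begin{equation}\label{e:lln}
 \|n^{-1}L_n-\Lambda\|\to0\quad\text{almost surely.}
\end{equation}

\begin{lemma}\label{l:bartlett}
For each bounded measurable $G=G(Y_1,\dots,Y_n)$, we have $\nabla\E_\gamma G=\E[G\nabla L_n]$. Moreover, $\E[\nabla\ell\mid Y_{-1},Y_{-2},\dots]=0$, and
\[
 I=\lim_{n\to\infty}n^{-1}\E[\nabla L_n\nabla L_n^T]=-\nabla^2\Lambda(\gamma_0).
\]
\end{lemma}

\begin{proof}
Fix $n$. For derivatives of order $i\le3$ at $\gamma$ near $\gamma_0$,
\[
 \int|\nabla^ip_\gamma|\,d\lambda^n\le C\,\E_\gamma(1+\|L_n\|)^3 .
\]
By theorem~\ref{t:birkhoff}, this is bounded uniformly in $\gamma$. Taylor's formula with integral remainder, and Fubini's theorem, let us expand $\int Gp_\gamma\,d\lambda^n$ to second order under the integral sign. This proves the first claim. With $G=1$, it also gives $\E[\nabla^2L_n+\nabla L_n\nabla L_n^T]=0$.

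If $G$ depends only on $Y_1,\dots,Y_{n-1}$, the first claim gives $\E[G(\nabla L_n-\nabla L_{n-1})]=0$. Thus $\E[\nabla\ell_m\mid Y_{-m},\dots,Y_{-1}]=0$. Test this against a bounded function of finitely many past observations, and let $m\to\infty$ using \eqref{e:conv}. This proves the second claim.

So the $\nabla\ell^{(k)}$ are stationary, square integrable martingale differences. By \eqref{e:birkhoff},
\[
 \E[\nabla L_n\nabla L_n^T]=nI+O(\sqrt n),\qquad \E\nabla^2L_n=n\nabla^2\Lambda(\gamma_0)+O(1),
\]
which proves the last claim.
\end{proof}

\begin{theorem}[local asymptotic normality]\label{t:lan}
The vector $Z_n:=n^{-1/2}\nabla L_n$ converges in law to $\N(0,I)$. Almost surely, uniformly for $h$ in bounded sets,
\[
 L_n(\gamma_0+h/\sqrt n)-L_n(\gamma_0)=h\cdot Z_n-\tfrac12h^TIh+o(1).
\]
\end{theorem}

\begin{proof}
By \eqref{e:birkhoff} and lemma~\ref{l:bartlett}, $\nabla L_n$ is a martingale with stationary ergodic increments, plus a bounded remainder. The first claim is then the martingale central limit theorem \cite{Billingsley}. For the second, expand $L_n$ to second order. By \eqref{e:lln}, the Hessian divided by $n$ tends to $-I$, and the third derivatives are $O(n)$.
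\end{proof}

\subsection{Limit law and efficiency}

We call $\gamma_0$ \emph{identifiable} if no other $\gamma\in\Gamma$ gives the same law to the process $Y$.

\begin{lemma}\label{l:ident}
If $\gamma$ and $\gamma_0$ give different laws to $Y$, then $\Lambda(\gamma)<\Lambda(\gamma_0)$.
\end{lemma}

\begin{proof}
Put $A:=\exp(\ell(\gamma)-\ell(\gamma_0))$. We have $\E\exp(\ell_m(\gamma)-\ell_m(\gamma_0))=1$ for each $m$, so $\E A\le1$ by Fatou's lemma. Since $\log A\le A-1$, we get $\Lambda(\gamma)\le\Lambda(\gamma_0)$, with equality only if $A=1$ almost surely.

If $A=1$ almost surely, then $L_n(\gamma)-L_n(\gamma_0)$ is almost surely bounded, by \eqref{e:birkhoff}. But two distinct ergodic laws of $(Y_k)_{k\ge1}$ are mutually singular. Their likelihood ratio then tends to zero $\Pro$-almost surely, which is a contradiction.
\end{proof}

\begin{theorem}[convergence of maximum likelihood]\label{t:mle}
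Suppose that $\gamma_0$ is an identifiable interior point of $\Gamma$, and that $I$ is invertible.
\begin{enumerate}
\item Almost surely, $|\hat\gamma_n-\gamma_0|=O(\sqrt{\log\log n/n})$.
\item $\sqrt n(\hat\gamma_n-\gamma_0)$ converges in law to $\N(0,I^{-1})$, and $-n^{-1}\nabla^2L_n(\hat\gamma_n)\to I$ almost surely.
\item The estimator is regular: for each $h$, under $\gamma_n:=\gamma_0+h/\sqrt n$, the law of $\sqrt n(\hat\gamma_n-\gamma_n)$ tends to $\N(0,I^{-1})$. It is efficient: the limit law of any regular estimator is the convolution of $\N(0,I^{-1})$ with a probability measure.
\item Take a prior density that is continuous on $\Gamma$ and positive at $\gamma_0$. Almost surely, the posterior law of $\sqrt n(\gamma-\hat\gamma_n)$ tends to $\N(0,I^{-1})$ in total variation.
\end{enumerate}
\end{theorem}

\begin{remark*}
(1) Consistency alone is due to \cite{MMNP}. We include its short proof because our hypotheses are stated differently.
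(2) Theorem~\ref{t:positive} gives conditions on $f_\gamma$ under which the hypotheses hold.
\end{remark*}

\begin{proof}
By lemma~\ref{l:ident}, $\gamma_0$ is the only maximizer of $\Lambda$ on $\Gamma$. By \eqref{e:lln}, $\hat\gamma_n\to\gamma_0$ almost surely, and so $\nabla L_n(\hat\gamma_n)=0$ for large $n$. Also by \eqref{e:lln}, $-n^{-1}\nabla^2L_n\to I$ uniformly on the segment from $\gamma_0$ to $\hat\gamma_n$. Integrating the Hessian along this segment gives
\begin{equation}\label{e:linear}
 \sqrt n(\hat\gamma_n-\gamma_0)=(I^{-1}+o(1))Z_n\quad\text{almost surely.}
\end{equation}
Claim (1) follows from the law of the iterated logarithm for stationary ergodic martingale differences \cite{Stout}. Claim (2) follows from theorem~\ref{t:lan}.

By theorem~\ref{t:lan} and Le Cam's third lemma \cite[chapter 6]{vdV}, the laws under $\gamma_n$ are contiguous to those under $\gamma_0$, and $Z_n$ tends to $\N(Ih,I)$ under $\gamma_n$. With \eqref{e:linear}, this proves regularity. Efficiency is H\'ajek's convolution theorem for locally asymptotically normal models \cite{Hajek}.

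For (4), note that almost surely, for all large $n$,
\[
 L_n(\gamma)-L_n(\hat\gamma_n)\le-cn|\gamma-\hat\gamma_n|^2\qquad(\gamma\in\Gamma).
\]
Near $\gamma_0$ this follows from the convergence of the Hessian. Elsewhere it follows from \eqref{e:lln}, lemma~\ref{l:ident}, and the compactness of $\Gamma$.

The posterior density of $h=\sqrt n(\gamma-\hat\gamma_n)$ is proportional to the prior density at $\hat\gamma_n+h/\sqrt n$ times $\exp(L_n(\hat\gamma_n+h/\sqrt n)-L_n(\hat\gamma_n))$. This product is at most $Ce^{-c|h|^2}$, and it converges pointwise to a positive multiple of $\exp(-\frac12h^TIh)$. Dominated convergence proves (4).
\end{proof}

\section{Fisher information from shadowing and linear response}

From now on, assumption~\ref{a:dyn} holds and
\begin{equation}\label{e:gauss}
 Y_k=\Phi(u_k)+\sigma\eps_k .
\end{equation}
Here $\Phi$ is a known smooth function from a neighborhood of $\overline\cU$ to $\R^D$, and $\sigma>0$ is known. The $\eps_k$ are standard Gaussian vectors, independent of each other and of $u_0$.

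We take $\gamma_0$ as the base parameter, and fix a direction $a$. The information in that direction is
\[
 I_\sigma:=a^TIa=\E(\delta\ell)^2 .
\]
Since $v$ and $s$ are linear in $a$, each formula below determines a matrix formula by polarization.

\subsection{The score has a shadowing and an unstable contribution}

Define
\[
 \xi_k:=\sigma^{-1}\ip{\eps_k,(\Phi_uv)(u_k)}+s(u_k),\qquad T_n:=\sum_{k=1}^n\xi_k .
\]
The first term of $\xi_k$ measures how the fit to $Y_k$ changes when $u_k$ moves along the shadowing direction. The second measures how the probability of the trajectory changes.

\begin{theorem}[decomposition of the score]\label{t:score}
For fixed $\sigma$, uniformly in $n$,
\begin{equation}\label{e:score}
 \delta L_n=\E[T_n\mid Y_1,\dots,Y_n]+O\Big(1+\max_{1\le k\le n}|Y_k|\Big).
\end{equation}
Moreover,
\begin{equation}\label{e:missing}
 I_\sigma=\frac{\rho(|\Phi_uv|^2)}{\sigma^2}+V-M_\sigma,\qquad
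 M_\sigma:=\lim_{n\to\infty}\frac1n\E\Var(T_n\mid Y_1,\dots,Y_n)\ge0 .
\end{equation}
\end{theorem}

\begin{remark*}
The two contributions can cancel in the linear response \eqref{e:response}. In $T_n$ they are uncorrelated, so their variances add. The term $M_\sigma$ is the information lost because the trajectory is hidden.
\end{remark*}

\begin{proof}
Fix the data, and put $F_\gamma(\omega):=\prod_{k=1}^nq(Y_k|x_\gamma S^k\omega)$. Then $L_n(\gamma)=\log\mu_\gamma(F_\gamma)$, and the conditional law of $\omega$ given the data is $F\mu/\mu(F)$. The difference quotients of $F_\gamma$ converge uniformly on $\Sigma$, and $\mu_\gamma$ is weakly continuous in $\gamma$. So the product rule and \eqref{e:gibbsder} give
\[
 \delta L_n=\sum_{k=1}^n\E\big[\sigma^{-2}\ip{Y_k-\Phi(u_k),(\Phi_uv)(u_k)}\,\big|\,Y_1,\dots,Y_n\big]
 +\sum_{k\in\Z}\frac{\mu(F\cdot s\circ S^k)}{\mu(F)} .
\]
The terms with $1\le k\le n$ add up to $\E[T_n\mid Y_1,\dots,Y_n]$.

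Put $w:=1+\max_{1\le k\le n}|Y_k|$, and consider $k=n+t$ with $t\ge1$. Up to an error $Cw\beta^{t/3}$, the function $\log F$ depends only on the coordinates $\le n+t/3$. Up to an error $C\beta^{t/3}$, the function $s\circ S^k$ depends only on the coordinates $\ge n+2t/3$. If $w\beta^{t/3}\le1$, then (H3) and $\mu(s)=0$ give
\[
 |\mu(F\cdot s\circ S^k)|\le Cw\theta^t\mu(F).
\]
If $w\beta^{t/3}>1$, the same bound holds because $s$ is bounded. The case $k=1-t$ is symmetric. Summing over $t$ proves \eqref{e:score}.

The remainder in \eqref{e:score} has second moment $O(\log n)$. By lemma~\ref{l:bartlett}, $I_\sigma$ is thus the limit of $n^{-1}\E(\E[T_n\mid Y_1,\dots,Y_n])^2$. Given the trajectory, the noise terms in $T_n$ are independent and centered. Hence
\[
 n^{-1}\E T_n^2\to\sigma^{-2}\rho(|\Phi_uv|^2)+V .
\]
The decomposition of variance now gives \eqref{e:missing}, including the existence of the limit $M_\sigma$.
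\end{proof}

\subsection{Small and large noise}

We call the system \emph{observable} if the map $u\mapsto(\Phi(f^ku))_{k\in\Z}$ is injective on $\cT$. The function $\Phi$ itself need not be injective.

\begin{theorem}[information at small and large noise]\label{t:noise}
\leavevmode
\begin{enumerate}
\item If the system is observable, there are $C,c>0$ such that, for $0<\sigma\le1$,
\[
 0\le\frac{\rho(|\Phi_uv|^2)}{\sigma^2}+V-I_\sigma\le Ce^{-c/\sigma^2}.
\]
\item As $\sigma\to\infty$, whether or not the system is observable,
\[
 I_\sigma=\frac1{\sigma^2}\Big|\rho(\Phi_uv)+\sum_{k\in\Z}\rho(\Phi\cdot s\circ f^k)\Big|^2+O(\sigma^{-3}).
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
At small noise, the shadowing direction alone gives the leading term, whatever the unstable dimension is. At large noise, the unstable contribution enters at the same order as the shadowing contribution.
\end{remark*}

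\begin{proof}[Proof of (1)]
We bound $M_\sigma$ by estimating each $\xi_k$ from the nearby data. All constants in this proof are independent of $\sigma$.

First, there is $r_0>0$ such that, for all $K$ and all $u,u'\in\cT$,
\begin{equation}\label{e:expansive}
 \max_{|k|\le K}|\Phi(f^ku)-\Phi(f^ku')|\le2r_0\quad\Longrightarrow\quad\dist(u,u')\le C\theta^K .
\end{equation}
Indeed, by hyperbolicity there is $r_1>0$ such that two trajectories in $\cT$ that are $r_1$-close for $|k|\le K$ are $C\theta^K$-close at step zero. By observability and compactness, there are $r_0$ and $K_1$ such that the left side of \eqref{e:expansive}, with $K=K_1$, forces $\dist(u,u')\le r_1$. Apply this at every step $|k|\le K-K_1$.

Take $K:=\lceil\sigma^{-2}\rceil$. Let $\hat u$ be a measurable minimizer of $\max_{|k|\le K}|Y_k-\Phi(f^ku)|$ over $u\in\cT$. Define
\[
 G:=\sigma^{-2}\ip{Y_0-\Phi(\hat u),(\Phi_uv)(\hat u)}+s(\hat u),\qquad e_0:=\xi_0-G,
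\]
and let $G_k$ and $e_k$ be their time shifts. Both $|G|$ and $|e_0|$ are at most $C\sigma^{-2}(1+|\eps_0|)$.

Suppose that $\sigma|\eps_k|\le r_0$ for all $|k|\le K$. Then \eqref{e:expansive} applies to $u_0$ and $\hat u$. Since $v$ and $s$ are H\"older continuous, $|e_0|\le C\sigma^{-2}\theta^K$. The complementary event has probability at most $CKe^{-c/\sigma^2}$. Therefore
\begin{equation}\label{e:small}
 \E e_0^2\le Ce^{-c/\sigma^2}.
\end{equation}

For $k>2K$, the variables $e_0$ and $e_k$ depend on disjoint sets of noise vectors. So their covariance equals that of $\bar e$ and $\bar e\circ f^k$ under $\rho$, where
\[
 \bar e(u):=\E[e_0\mid u_0=u]=s(u)-\bar G\big((\Phi(f^iu))_{|i|\le K}\big),\qquad\bar G(z):=\E\,G(z+\sigma\eps).
\]
Here $G$ is regarded as a function of $2K+1$ observations, and $\eps=(\eps_i)_{|i|\le K}$.

The derivative of $\bar G$ along a unit vector $\zeta$ is $\sigma^{-1}\E[G(z+\sigma\eps)\ip{\eps,\zeta}]$. It is at most $C\sigma^{-3}$ in size when $z_0$ lies in the convex hull of $\Phi(\cT)$. As a function on $\Sigma$, $\bar e$ is therefore within $C\sigma^{-3}\beta^t$ of a function of the coordinates $|i|<K+t$. Also $|\bar e|\le C\sigma^{-2}$. Taking $t=\lfloor(k-2K)/3\rfloor$ and using (H3), we get
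\[
 |\Cov(e_0,e_k)|\le C\sigma^{-6}\theta^{k-2K}\qquad(k>2K).
\]
Use this bound for $|k|>4K$, and \eqref{e:small} for $|k|\le4K$. The result is
\[
 \sum_{k\in\Z}|\Cov(e_0,e_k)|\le Ce^{-c/\sigma^2}.
\]

Finally, $\sum_{K<k\le n-K}G_k$ is a function of $Y_1,\dots,Y_n$. Conditional expectation is the best predictor in $L^2$, so
\[
 \E\Var(T_n\mid Y_1,\dots,Y_n)\le\Var\Big(T_n-\sum_{K<k\le n-K}G_k\Big).
\]
The variable on the right is $\sum_{K<k\le n-K}e_k$ plus $2K$ of the terms $\xi_k$. Divide by $n$, and let $n\to\infty$ with $\sigma$ fixed. This gives $M_\sigma\le Ce^{-c/\sigma^2}$, and \eqref{e:missing} finishes the proof.
\end{proof}

\begin{proof}[Proof of (2)]
Dividing the data by $\sigma$ does not change the information. So we may take $Y_k=\tau\Phi(u_k)+\eps_k$, with $\tau=1/\sigma$. Regard $\tau$ as one more parameter, ranging over a neighborhood of zero. Assumptions~\ref{a:dyn} and~\ref{a:noise} hold for the pair $(\gamma,\tau)$. Theorem~\ref{t:birkhoff} gives a function $\ell(\gamma,\tau)$ whose $C^3$ norm has moments bounded uniformly in the true value of $\tau$.

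At $\tau=0$, the likelihood does not depend on $\gamma$, and
\[
 \partial_\tau\log p_{\gamma,\tau}(y_1,\dots,y_n)\big|_{\tau=0}=\sum_{k=1}^n\ip{y_k,\rho_\gamma(\Phi)} .
\]
Hence $\delta\ell_m(\gamma_0,0)=0$ and $\partial_\tau\delta\ell_m(\gamma_0,0)=\ip{Y_0,\delta\rho(\Phi)}$ for every $m$. By \eqref{e:conv}, the same identities hold for $\ell$. Taylor's formula gives
\[
 \delta\ell(\gamma_0,\tau)=\tau\ip{Y_0,\delta\rho(\Phi)}+O(\tau^2\|\ell\|).
\]
Square this, and take the expectation under $(\gamma_0,\tau)$. Since $\E\ip{Y_0,\delta\rho(\Phi)}^2=|\delta\rho(\Phi)|^2+O(\tau^2)$, we obtain $I_\sigma=\tau^2|\delta\rho(\Phi)|^2+O(\tau^3)$. Now substitute \eqref{e:response}.
\end{proof}

\subsection{When the information is positive}

\begin{theorem}[positivity of the information]\label{t:positive}
Whether $I_\sigma$ vanishes does not depend on $\sigma$. If the system is observable, then
\[
 I_\sigma=0\quad\Longleftrightarrow\quad\Phi_uv\equiv0\text{ on }\cT\ \text{ and }\ V=0 .
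\]
In particular, let $\Phi$ be an embedding, and let $\gamma_0$ be interior to $\Gamma$. Suppose that $f_\gamma\not\equiv f$ on $\cT$ for each $\gamma\ne\gamma_0$ in $\Gamma$, and that $\delta f\not\equiv0$ on $\cT$ for each direction $a\ne0$. Then all conclusions of theorem~\ref{t:mle} hold, for every $\sigma>0$.
\end{theorem}

\begin{proof}
We first show that $I_\sigma=0$ if and only if $\delta L_m=0$ almost surely for every $m$. The `if' part is in lemma~\ref{l:bartlett}.

Conversely, let $I_\sigma=0$. By \eqref{e:birkhoff}, $\delta L_n$ is bounded in $L^2$. Let $G$ be a bounded function of $Y_1,\dots,Y_m$, and let $A_n$ be the average of its first $n$ time shifts. By stationarity and lemma~\ref{l:bartlett},
\[
 \E[G\,\delta L_m]=\delta\E_\gamma G=\delta\E_\gamma A_n=\E[(A_n-\E G)\,\delta L_{n+m}].
\]
The last expression tends to zero by the mean ergodic theorem. Since $G$ is arbitrary, $\delta L_m=0$.

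Next, $\delta L_m=0$ if and only if the Fourier transform of $\delta p_\gamma$ vanishes. At $\zeta=(\zeta_1,\dots,\zeta_m)$, this transform equals
\[
 e^{-\sigma^2|\zeta|^2/2}\ \delta\!\int\exp\Big(i\sum_{k=1}^m\ip{\zeta_k,\Phi(f_\gamma^ku)}\Big)\,d\rho_\gamma(u).
\]
Its vanishing does not depend on $\sigma$, which proves the first claim.

If $\Phi_uv\equiv0$ and $V=0$, then $I_\sigma=0$ by \eqref{e:missing}. If $I_\sigma=0$ for one $\sigma$, then this holds for all $\sigma$. For an observable system, letting $\sigma\to0$ in theorem~\ref{t:noise}(1) gives $\rho(|\Phi_uv|^2)=V=0$. Since $\Phi_uv$ is continuous and $\rho$ has support $\cT$, we get $\Phi_uv\equiv0$.

Finally, let $\Phi$ be an embedding. The system is then observable. If $\Phi_uv\equiv0$, then $v\equiv0$, and $\delta f\equiv0$ on $\cT$ by \eqref{e:tangent}. So $I$ is invertible under our hypothesis.

By Gaussian deconvolution, the law of $Y$ determines that of $(u_0,u_1)$. The support of this law is the graph of $f_\gamma$ over $\cT_\gamma$. So $\gamma_0$ is identifiable.
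\end{proof}

We illustrate the results on a solenoid built over the expanding circle map of \cite{Ni}. For that map, the two contributions to the linear response cancel.

\begin{example*}[solenoid]
For $x\in\R/2\pi\Z$, a complex number $|z|<1$, and small $|\gamma|$, let
\[
 f_\gamma(x,z):=\Big(2x+\gamma\sin x,\ \frac z4+\frac{e^{ix}}2\Big),\qquad\Phi(x,z):=(\cos x,\sin x),
\]
and take $\gamma_0=0$. The coordinate $z$ is not measured. On the attractor it is determined by the past values of $x$, so the system is observable. The law of $(x_0,x_1)$ determines $\gamma$, so $\gamma_0$ is identifiable. Under $\rho$, the angle $x$ is uniformly distributed.

The $x$-component of \eqref{e:tangent} has the bounded solution
\[
 v^x=-\sum_{l\ge0}2^{-l-1}\sin(2^lx).
\]
Measure unstable vectors by their $x$-component. This changes $s$ only by a coboundary, which affects neither $V$ nor \eqref{e:response}. Then $J_\gamma=2+\gamma\cos x$, and $s=-\frac12\cos x$. By orthogonality,
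\[
 \rho(|\Phi_uv|^2)=\frac12\sum_{l\ge0}4^{-l-1}=\frac16,\qquad V=\frac18 .
\]
The shadowing contribution to $\delta\rho(\Phi)$ is $(\frac14,0)$, and the unstable contribution is $(-\frac14,0)$. Theorem~\ref{t:noise} gives
\[
 I_\sigma=\frac1{6\sigma^2}+\frac18+O(e^{-c/\sigma^2})\quad(\sigma\to0),\qquad I_\sigma=O(\sigma^{-3})\quad(\sigma\to\infty).
\]
The long-time average of the data does not respond to $\gamma$ at first order. Nevertheless, $I_\sigma>0$ for every $\sigma$ by theorem~\ref{t:positive}. So maximum likelihood finds $\gamma$ at rate $\sqrt n$, with asymptotic variance $1/I_\sigma$. \qed
\end{example*}

\section{Conclusions}

For a hyperbolic attractor observed with noise, maximum likelihood and Bayesian inference obey the classical large-sample theory, although the hidden dynamics are deterministic. In particular, confidence regions can be computed from the Hessian of the log-likelihood.

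To predict the accuracy of an experiment with small Gaussian noise, it suffices at leading order to compute the mean square of $\Phi_uv$. This needs only the shadowing direction, which nonintrusive shadowing provides \cite{Ni}. With large noise, one needs the full linear response, including the unstable contribution.

Our proofs use the conjugacy $j_\gamma$ and a finite Markov partition. They do not cover flows or nonuniformly hyperbolic systems, and we have not addressed the cost of evaluating the likelihood.

\end{document}
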